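\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\wG}{\widetilde{G}}
\newcommand{\ol}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Zeros of Chebyshev Polynomials]{Zeros of Chebyshev Polynomials near the Boundary:\\ A Zero--One Law and an Arithmetic Obstruction}
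\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chebyshev polynomials, zero counting measures, lemniscates, Widom minimizers}
\subjclass[2020]{41A50, 30C10, 30C15, 31A15}

\begin{abstract}
Let $\fre\subset\C$ be compact and regular. If even one zero of the Chebyshev polynomials of $\fre$ tends to a boundary point along some sequence of degrees, then every neighborhood of that point contains a positive proportion of the zeros along the same sequence. If the point lies on an analytic arc separating the interior from the exterior, the zeros must follow the equilibrium measure. We deduce that the zeros stay away from the boundary if and only if $\fre$ is a finite union of disjoint analytic Jordan regions with rational harmonic measures. This extends the Saff--Totik theorem to all regular compact sets. For unions of analytic regions we also determine the limit distributions near the boundary.
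\end{abstract}

\maketitle

\section{Introduction}\label{s1}

For an infinite compact set $\fre\subset\C$, let $T_n$ be the monic polynomial of degree $n$ with least supremum norm on $\fre$, and let $t_n$ be that norm. Filling the holes of $\fre$ does not change $T_n$. We therefore assume throughout that $\Omega=(\C\cup\{\infty\})\setminus\fre$ is connected. We also assume that $\fre$ is regular for potential theory, so the Green's function $G$ with pole at infinity is continuous on $\C$ and vanishes exactly on $\fre$. We write $C(\fre)$ for the capacity, $\mu_\fre$ for the equilibrium measure, $\W_n=t_n/C(\fre)^n$ for the Widom factors, and $\mu_n$ for the normalized zero counting measure of $T_n$.

Two classical theorems describe the extreme possibilities for $\mu_n$.

\begin{known}[Saff--Totik \cite{ST}]\label{TA}
Let $\fre$ and its interior be connected. If $\partial\fre$ is an analytic Jordan curve, some neighborhood of it contains no zeros of $T_n$ for large $n$. Conversely, if $\liminf\mu_n(N)=0$ for a neighborhood $N$ of $\partial\fre$, then $\partial\fre$ is an analytic Jordan curve.
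\end{known}

\begin{known}[Blatt--Saff--Simkani \cite{BSS}]\label{TB}
If $\fre$ has empty interior, then $\mu_n\to\mu_\fre$.
\end{known}

Christiansen, Simon and Zinchenko \cite{CSZ} localized both results and asked when the zeros follow $\mu_\fre$. The picture they propose is that analytic pieces of the boundary are what keeps the zeros away. They also suggest that, when the interior is disconnected, zeros of density zero can reach the boundary \cite[Example 2.4]{CSZ}.

We will see that the second phenomenon never occurs. We will also see that analyticity is only half of the condition that keeps zeros away. The other half is arithmetic.

A \emph{lobe} is a component of the interior of $\fre$. The letter $\Lambda$ denotes an infinite set of degrees. The zeros \emph{equidistribute at} a lobe $D$ along $\Lambda$ if $\mu_n(L)\to0$ along $\Lambda$ for every compact $L\subset D$. By Lemma \ref{L2.1}, $\mu_n$ then tends to $\mu_\fre$ away from the closure of the union of the other lobes. Moreover, $\mu_n\to\mu_\fre$ exactly when the zeros equidistribute at every lobe.

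A point $x\in\partial\fre$ is a \emph{level point} if $G=\max(h,0)$ near $x$ with $h$ harmonic. In a suitable conformal coordinate $\xi$ centered at $x$, one then has $h=\Im\xi^k$ for some $k\ge1$. The case $k=1$ is that of an analytic arc with a lobe on one side and $\Omega$ on the other. If $k\ge2$, we call $x$ a \emph{crossing}.

\begin{theorem}\label{T1.1}
Suppose that $T_n(z_n)=0$ and $z_n\to x\in\partial\fre$ along $\Lambda$.

\textup{(a)} For every neighborhood $N$ of $x$, $\liminf_{n\in\Lambda}\mu_n(N)>0$.

\textup{(b)} If $x$ is a level point, the zeros equidistribute along $\Lambda$ at every lobe that has $x$ on its boundary.
\end{theorem}

Our main theorem identifies all sets whose Chebyshev zeros avoid the boundary.

\begin{theorem}\label{T1.2}
The following are equivalent.

\textup{(i)} $\mu_n(N)\to0$ for some neighborhood $N$ of $\partial\fre$.

\textup{(ii)} Some neighborhood of $\partial\fre$ contains no zeros of $T_n$ for large $n$.

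\textup{(iii)} $\fre$ is a finite union of disjoint closed Jordan regions with analytic boundaries, and each of them has rational equilibrium measure.
\end{theorem}

For instance, take a finite union of real intervals and fill in a low level set of its Green's function. The zeros for the resulting set avoid its boundary if and only if the harmonic measures of the intervals are rational. That is, the original set must be one of the period-$n$ sets to which \cite[Theorem 1.4]{CSZ} extends Faber's theorem on ellipses.

We next describe where the zeros go. Let $D$ be a lobe bounded by an analytic Jordan curve $\gamma$, with $\ol D$ at positive distance from the rest of $\fre$. Let $\wG$ be the harmonic continuation of $G$ across $\gamma$, and put $\omega=\mu_\fre(\gamma)$. There is a conformal map $\phi$ near $\gamma$ with $\omega\log|\phi|=\wG$.

Suppose that $\phi^{-1}$ is conformal near the closed annulus $e^{-T/\omega}\le|y|\le e^{T/\omega}$ and maps the part with $|y|>1$ into $\Omega$. We call the image of the open annulus a \emph{collar of depth $T$}. It is foliated by the curves $\Gamma_s=\{\wG=s\}$. For $0\le s<T$, put
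\[
d\nu_s=\tfrac1{2\pi}|\nabla\wG|\,|dz|\quad\text{on }\Gamma_{-s}.
\]
Thus $\nu_0$ is the restriction of $\mu_\fre$ to $\gamma$.

\begin{theorem}\label{T1.3}
Let $D$ be as above, with a collar of depth $T$, and let $\mu_n\to\mu$ along $\Lambda$. Then either $\mu$ gives no mass to the collar, or $\mu$ coincides on $\ol D$ with $\nu_s$ for some $s\in[0,T)$. If zeros of $T_n$, $n\in\Lambda$, converge to a point of $\Gamma_\tau$ with $0\le\tau<T$, then the second alternative holds and $s\le\tau$.
\end{theorem}

Now let $\fre$ be a union of $p$ disjoint closed regions $\ol{D_j}$ bounded by analytic Jordan curves $\gamma_j$, and let $\omega_j=\mu_\fre(\gamma_j)$. Put
\[
\T=\Bigl\{\theta\in(\R/\Z)^p:\sum\theta_j=0\Bigr\},\qquad \theta^{(n)}=-n(\omega_1,\dots,\omega_p)\in\T.
\]
Let $F_\theta$ be the Widom minimizer with character $\theta$. Its definition is recalled in Section \ref{s5}.

\begin{theorem}\label{T1.4}
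For such a set, the following hold.

\textup{(a)} If $\omega_j$ is irrational, the zeros equidistribute at $D_j$ along a subsequence.

\textup{(b)} Every limit point of $\{\mu_n\}$ vanishes near at least one of the curves $\gamma_j$. In particular, $\mu_\fre$ is never a limit point.

\textup{(c)} There is a compact set $E\subset\T$ of Haar measure zero, equal to $\{0\}$ when $p=2$, with the following property. Let $\theta^{(n)}\to\theta\notin E$ along $\Lambda$, and fix a collar of $\gamma_j$. If $F_\theta$ has zeros in the collar and $\tau$ is the least value of $G$ at them, then $\mu_n\to\nu_\tau$ near $\ol{D_j}$ along $\Lambda$. If it has none, then $\mu_n\to0$ on compact subsets of the collar along $\Lambda$.
\end{theorem}

So a single zero outside $\fre$ dictates the position of about $n\omega_j$ zeros inside. They line up along the mirror image of the level curve through that zero. Already for two disks, there is typically a continuum of limit distributions (Example \ref{E6.2}).

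The same method applies at some singular boundary points.

\begin{theorem}\label{T1.5}
\textup{(a)} Let $\fre=\{|Q|\le1\}$ be a connected lemniscate, where $\deg Q=d$ and the lobes contain $d_1,\dots,d_r$ zeros of $Q$. Then $\mu_n\to\mu_\fre$ as $n\to\infty$ through the degrees for which some $nd_i/d$ is not an integer.

\textup{(b)} Let $D$ be a lobe and $x\in\partial D$. Suppose that in a conformal coordinate $\xi$ centered at $x$, the sector $0<\arg\xi<\beta$ lies in $\Omega$ and its complex conjugate lies in $D$, where $2\pi/3<\beta\le\pi$. Unless $\partial\fre$ is an analytic arc near $x$, the zeros equidistribute at $D$ along the full sequence.
\end{theorem}

\begin{remarks}
1. By (a), the odd Chebyshev polynomials of $\{|z^2-1|\le1\}$ have equidistributed zeros, contrary to the guess in \cite{CSZ}. This particular set was analyzed explicitly by Bergman and Rubin \cite{BR}, and we claim no priority for the example. See \cite{HR} for related computations.

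2. Saff and Stylianopoulos \cite{SS} proved equidistribution in the presence of an inward corner. Part (b) covers outward curvilinear corners of angle greater than $2\pi/3$. It also covers tangential junctions of different analytic arcs, as in a stadium.
\end{remarks}

The proofs rest on one observation. On the boundary, $t_n^2-|T_n|^2$ has a double zero at each extreme point. On an analytic arc, these zeros cancel the poles of the square of the Cauchy transform of the dual extremal measure.

The dual measure is classical \cite{RS}, and it is used for Jordan arcs in \cite{BERW}. The principle that extreme points are at least as dense as equilibrium measure goes back to Blatt, Saff and Totik \cite{BST}. Limit potentials are used here as in \cite{BSS,MS,ST,CSZ}, and Sections \ref{s5} and \ref{s6} build on Widom \cite{W}. For Bergman polynomials on several analytic regions, zeros accumulating on inner level curves were found by a different mechanism in \cite{GPSS}.

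Section \ref{s2} contains preliminaries. Theorems \ref{T1.1}, \ref{T1.3} and \ref{T1.5}(b) are proved in Section \ref{s3}, and Theorem \ref{T1.5}(a) in Section \ref{s4}. Theorems \ref{T1.2} and \ref{T1.4} are completed in Sections \ref{s5} and \ref{s6}. Section \ref{s7} states what we do not prove.

\section{Limit Potentials and Dual Measures}\label{s2}

Put $P_n=T_n/t_n$, and write $L_\kappa(z)=\int\log|z-y|\,d\kappa(y)$ for a measure $\kappa$. We use three standard facts (see \cite{Ran,CSZ}): $|P_n|\le e^{nG}$, $t_n^{1/n}\to C(\fre)$, and the zeros of $T_n$ lie in the convex hull of $\fre$. The Green's function and harmonic measure of a domain $D$ are denoted by $g_D$ and $\omega_D$.

We also use the following compactness theorem \cite[Theorem 4.1.9]{Hor}. Let $v_n$ be subharmonic (or $\equiv-\infty$) on a domain and locally uniformly bounded above. Then a subsequence either tends locally uniformly to $v\equiv-\infty$, or converges in $L^1_{\rm loc}$ and almost everywhere to a subharmonic function $v$. In both cases,
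\begin{equation}\label{2.1}
\limsup\max_Lv_n\le\max_Lv\qquad\text{for compact }L.
\end{equation}
An inequality between subharmonic functions that holds almost everywhere holds everywhere.

Call $\Lambda$ \emph{convergent} if $\mu_n$ has a weak limit $\mu$ along it. In that case,
\[
\tfrac1n\log|P_n|\to u:=L_\mu-\log C(\fre)\qquad\text{in }L^1_{\rm loc}(\C).
\]

\begin{lemma}\label{L2.1}
If $\Lambda$ is convergent, then $u=G$ on $\Omega\cup\partial\fre$. On each lobe $D$,
\[
u(z)=-\int_Dg_D(z,y)\,d\mu(y).
\]
Hence either $\mu(D)=0$ and $u\equiv0$ in $D$, or $u<0$ in $D$.
\end{lemma}

\begin{proof}
The function $u-G$ is nonpositive. It is subharmonic in $\Omega\setminus\{\infty\}$ and tends to $0$ at infinity, so it vanishes in $\Omega$. On $\partial\fre$, upper semicontinuity gives $u\ge0$, and so $u=0$ there.

A lobe is simply connected. Therefore
\[
\int\log|\zeta-y|\,\omega_D(z,d\zeta)=\log|z-y|+g_D(z,y)
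\]
for all $y$, where $g_D(z,y)=0$ for $y\notin D$. Now integrate against $\mu$.
\end{proof}

In particular, $\mu=\mu_\fre$ on any open set that misses the interior of $\fre$. For regular sets, this removes the measure zero hypothesis from \cite[Theorem 1.2]{CSZ}.

\begin{lemma}\label{L2.2}
There is a finitely supported probability measure $\sigma_n$ on $\partial\fre\cap\{|P_n|=1\}$ such that the functions
\[
A_n(z)=\int\frac{d\sigma_n(\zeta)}{z-\zeta},\qquad B_n(z)=\int\frac{\ol{P_n(\zeta)}\,d\sigma_n(\zeta)}{z-\zeta}
\]
satisfy
\begin{equation}\label{2.2}
A_n=P_nB_n,\qquad |A_n(z)|,\ |B_n(z)|\le\dist(z,\partial\fre)^{-1}.
\end{equation}
Moreover, $\frac1n\log|B_n|\to-G$ in $L^1_{\rm loc}(\Omega\setminus\{\infty\})$.
\end{lemma}

\begin{proof}
Let $X$ be the set of points of $\fre$ where $|P_n|=1$. By the maximum principle, $X\subset\partial\fre$. The origin lies in the convex hull of the vectors $\ol{P_n(\zeta)}(1,\zeta,\dots,\zeta^{n-1})$, $\zeta\in X$. Otherwise, some polynomial $q$ of degree less than $n$ would satisfy $\Re(q\ol{P_n})>0$ on $X$, and $P_n-\varepsilon q$ would have norm less than $1$ for small $\varepsilon>0$.

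Thus there is a finitely supported probability measure $\sigma_n$ on $X$ with $\int q\ol{P_n}\,d\sigma_n=0$ whenever $\deg q<n$. The choice $q(\zeta)=(P_n(z)-P_n(\zeta))/(z-\zeta)$ gives $A_n=P_nB_n$. The bounds in \eqref{2.2} are clear.

The $A_n$ form a normal family in $\Omega$, and every limit behaves like $1/z$ at infinity. So $\frac1n\log|A_n|\to0$ in $L^1_{\rm loc}(\Omega\setminus\{\infty\})$. By Lemma \ref{L2.1}, $\frac1n\log|P_n|\to G$ there.
\end{proof}

\section{Reflection in an Analytic Arc}\label{s3}

Fix a convergent $\Lambda$. Consider a domain with an antiholomorphic involution $z\mapsto z^*$. For a function $f$ on it, put $f^*(z)=\ol{f(z^*)}$. Define the holomorphic functions
\[
\Delta_n=1-P_nP_n^*,
\]
and let $w$ be any subsequential limit of $\frac1n\log|\Delta_n|$. Then
\begin{equation}\label{3.1}
w\le\max(u+u^*,0),\quad\text{with equality a.e. on }\{u+u^*>0\}.
\end{equation}
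Since $\Delta_n=1$ at the zeros of $T_n$, \eqref{2.1} gives
\begin{equation}\label{3.2}
w(a)\ge0\quad\text{if zeros of $T_n$ tend to $a$ along the subsequence.}
\end{equation}

Let $U$ be an invariant subdomain. Suppose that the fixed points in $U$ form a smooth curve $\gamma$, which divides $U$ into $U_+\subset\Omega$ and $U_-=U_+^*\subset\fre$. By the reflection principle, $\wG=G-G^*$ is harmonic in $U$.

\begin{proposition}\label{P3.1}
There is a function $v\le0$ on $U$, subharmonic or $\equiv-\infty$, such that
\begin{align}
v&=w-G\le\max(u^*,-G)&&\text{on }U_+,\label{3.3}\\
v&\le\max(u,-G^*)&&\text{on }U_-.\label{3.4}
\end{align}
\end{proposition}

\begin{proof}
On $\gamma$, we have $\Delta_n=1-|P_n|^2\ge0$. So $\Delta_n$ vanishes to order at least two at each atom of $\sigma_n$ on $\gamma$. The only singularities of $B_n$ in $U$ are simple poles at these atoms. Hence $\Delta_nB_n^2$ is holomorphic in $U$.

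Locally, $|\Delta_nB_n^2|\le e^{Cn}\dist(\cdot,\gamma)^{-2}$. The logarithm of the distance is locally integrable. By the sub-mean value inequality, the functions $\frac1n\log|\Delta_nB_n^2|$ are therefore locally uniformly bounded above. Let $f$ be a limit along a further subsequence.

By Lemma \ref{L2.2}, $f=w-2G$ on $U_+$ and $f\le w$ on $U_-$. Put $v=f+\wG$. Now \eqref{3.3} and \eqref{3.4} follow from \eqref{3.1}, since $u=G$ on $U_+$. They imply $v\le0$ off $\gamma$, and hence everywhere.
\end{proof}

\begin{proposition}\label{P3.2}
Let $\xi$ map a neighborhood of $x\in\partial\fre$ conformally onto a disk centered at $\xi(x)=0$, and use the involution $\xi\mapsto\ol\xi$. Let $0<\beta\le\pi$. Suppose that one of the two sectors $0<\pm\arg\xi<\beta$ lies in $\Omega$ and the other lies in a lobe $D$. Suppose also that $G=O(|\xi|^\lambda)$ with $\lambda>\pi/(2\beta)$.

If $u<0$ in $D$, then $w(x)<0$ for every limit $w$. In particular, some neighborhood of $x$ contains no zeros of $T_n$ for large $n\in\Lambda$.
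\end{proposition}

\begin{proof}
We may assume that $w\not\equiv-\infty$. Apply Proposition \ref{P3.1} to the double sector $U=\{\xi\ne0:|\arg\xi|<\beta\}$. By \eqref{3.4}, $v<0$ on $U_-$. By the maximum principle, $v<0$ on all of $U$.

The map $\xi^{\pi/2\beta}$ takes $U$ onto a half disk. On it, the positive superharmonic function $-v$ dominates a multiple of a Green's function away from the pole. Thus $v\le-c\Re\xi^{\pi/2\beta}$ in $U$ for small $|\xi|$, with $c>0$.

We have $w=v+G$ on $U_+$, and $w\le G+G^*$ everywhere by \eqref{3.1}. So the mean of $w$ over $|\xi|=\varrho$ is at most
\[
-c'\varrho^{\pi/2\beta}+C\varrho^\lambda,
\]
with $c'>0$. This is negative for small $\varrho$, and hence $w(x)<0$. The last assertion follows from \eqref{3.2}.
\end{proof}

At a level point, Proposition \ref{P3.2} applies to any two adjacent sectors, with $\beta=\pi/k$ and $\lambda=k$.

\begin{proof}[Proof of Theorem \ref{T1.1}]
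If (b) fails at a lobe $D$, then $\Lambda$ has a convergent subsequence with $\mu(D)>0$. So $u<0$ in $D$, and Proposition \ref{P3.2} contradicts $z_n\to x$.

If (a) fails, there is a convergent subsequence for which $u$ is harmonic near $x$. By Lemma \ref{L2.1}, $G=\max(u,0)$. So $x$ is a level point, and $u<0$ in the adjacent lobes. We obtain the same contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.5}(b)]
The function $G$ vanishes on a closed sector of opening $\beta$. The maximum principle in the complementary sector gives $G=O(|\xi|^\lambda)$ with $\lambda=\pi/(2\pi-\beta)$. Since $\beta>2\pi/3$, we have $\lambda>\pi/(2\beta)$.

Suppose that $u<0$ in $D$ for some convergent $\Lambda$. By Proposition \ref{P3.2}, $u$ is harmonic near $x$, so $x$ is a level point. As $\Omega$ contains a sector of opening greater than $\pi/2$ at $x$, we must have $k=1$. Thus $\partial\fre$ is an analytic arc near $x$.
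\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.3}]
Use the involution that corresponds under $\phi$ to reflection in the unit circle. Let $U$ be a slightly deeper collar. Put
\[
b=\max\Bigl(-T,\ \max_{\Gamma_{-T}}u\Bigr)\le0.
\]
By \eqref{3.3}, \eqref{3.4} and the upper semicontinuity of $u$, for each $\varepsilon>0$ we have $v\le b+\varepsilon$ near both $\Gamma_T$ and $\Gamma_{-T}$. Hence
\begin{equation}\label{3.5}
v\le b\quad\text{in the collar of depth }T.
\end{equation}
Consider the points $z$ in the inner half of this collar at which $u(z)>\wG(z)$. For almost every such $z$, \eqref{3.1} and \eqref{3.3} give $u(z)=v(z^*)$. Therefore
\begin{equation}\label{3.6}
u\le\max(\wG,b)\quad\text{in the collar}.
\end{equation}

On the connected part of the collar where $\wG>b$, the function $u-\wG$ is subharmonic and nonpositive, and it vanishes in $\Omega$. So it vanishes identically there. If $b=-T$, this is the first alternative.

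Suppose that $b>-T$. By \eqref{3.6} and the maximum principle inside $\Gamma_{-T}$, we have $u\le b$ on the Jordan domain bounded by $\Gamma_b$. Equality holds at a point of $\Gamma_{-T}$, which is an interior point of that domain. So $u\equiv b$ there. Taking the Laplacian gives $\mu=\nu_{-b}$ on $\ol D$.

Finally, let zeros tend to $a\in\Gamma_\tau$. If $\tau=0$, then $b=0$ by Theorem \ref{T1.1}(b). If $\tau>0$, then \eqref{3.2}, \eqref{3.3} and \eqref{3.5} give $-\tau\le v(a)\le b$.
\end{proof}

\section{Counting Zeros in the Lobes}\label{s4}

Let $N_n(D)$ be the number of zeros of $T_n$ in $D$. The symbol $\partial_\nu$ denotes the normal derivative pointing away from the lobe.

\begin{lemma}\label{L4.1}
Let $D$ be a lobe all of whose boundary points are level points. Let $\Lambda$ be convergent, with $u<0$ in $D$. Then a neighborhood of $\partial D$ contains no zeros for large $n\in\Lambda$, and along a subsequence
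\begin{equation}\label{4.1}
N_n(D)\le n\mu_\fre(\partial D)+O(1/n).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from Proposition \ref{P3.2}. The boundary of $D$ is a finite union of compact analytic arcs. Reflect in each of them, and pass to a subsequence along which all the corresponding limits $w$ exist. Each $w$ is negative on its arc by Proposition \ref{P3.2}. So \eqref{2.1} gives $1-|P_n|^2\le e^{-cn}$ on $\partial D$, with $c>0$.

The functions $\varphi_n=\log|P_n|-nu$ are harmonic and $O(n)$ in a fixed neighborhood of $\partial D$. Their first and second derivatives are thus $O(n)$ in a smaller one. Also, $\varphi_n\le0$ in $\Omega$ and $\varphi_n\ge-Ce^{-cn}$ on $\partial D$.

Apart from arcs of total length $O(n^{-2})$ next to the crossings, the outer normal segment of length $n^{-2}$ at a point of $\partial D$ ends in $\Omega$. At such points, Taylor's formula gives $\partial_\nu\varphi_n\le C/n$. The exceptional arcs contribute $O(1/n)$ to $\int\partial_\nu\varphi_n\,|dz|$. It remains to note that
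\[
N_n(D)=\frac1{2\pi}\int_{\partial D}\partial_\nu\log|P_n|\,|dz|,\qquad \mu_\fre(\partial D)=\frac1{2\pi}\int_{\partial D}\partial_\nu u\,|dz|.\qedhere
\]
\end{proof}

For the rest of this section, suppose that every point of $\partial\fre$ is a level point. Then $\fre$ is the union of the closures of finitely many lobes $D_1,\dots,D_r$. The numbers $\omega_i=\mu_\fre(\partial D_i)$ are positive and have sum $1$.

Let $p$ be the number of components of $\fre$. Since $\Omega$ is connected, different interior sectors at a crossing belong to different lobes. So $r>p$ if there is a crossing.

\begin{lemma}\label{L4.2}
Let $\rho$ be a probability measure on $\partial\fre$ whose Cauchy transform $A(z)=\int(z-\zeta)^{-1}d\rho(\zeta)$ vanishes in every lobe. Then $L_\rho$ is continuous and is constant on each component of $\fre$, and $A$ has at most $p-1$ zeros in $\Omega\setminus\{\infty\}$.

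If there are no crossings, then $A$ continues analytically from $\Omega$ across $\partial\fre$, and
\[
d\rho=\tfrac1{2\pi}\partial_\nu L_\rho\,|dz|=\tfrac1{2\pi i}A\,dz.
\]
In this case the boundary zeros of $A$ have even order, and with multiplicities
\begin{equation}\label{4.2}
\#\{\text{zeros in }\Omega\setminus\{\infty\}\}+\tfrac12\#\{\text{zeros on }\partial\fre\}=p-1.
\end{equation}
\end{lemma}

\begin{proof}
Since $A=2\partial_zL_\rho$, the function $L_\rho$ is constant on each lobe. A lobe is non-thin at its boundary points, so $L_\rho$ is constant on its closure. Hence it is constant on each component of $\fre$. By the continuity principle, it is continuous on $\C$ (see \cite[Chapter 3]{Ran} for both facts).

Map $\Omega$ conformally onto a domain bounded by $p$ analytic curves. The transplant of $L_\rho$ is constant on each curve. By reflection, $A\,dz$ extends to a meromorphic differential on the Schottky double, which has genus $p-1$. This differential has exactly two poles, both simple. So it has $2p-2$ zeros, placed symmetrically. This gives both counts.

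If there are no crossings, the formula for $\rho$ follows by taking the Laplacian of $L_\rho$. The boundary zeros have even order because $\rho\ge0$.
\end{proof}

\begin{proposition}\label{P4.3}
Let $\Lambda$ be convergent, with $u<0$ in every lobe. Along a subsequence, the numbers $n\omega_i-N_n(D_i)$ are bounded below by $-O(1/n)$, and their sum is at most $p-1$.
\end{proposition}

\begin{proof}
The lower bound is \eqref{4.1}. By Lemma \ref{L4.1}, for large $n$ the sum is the number of zeros of $T_n$ in $\Omega$, and these zeros lie in a fixed compact subset of $\Omega\setminus\{\infty\}$. By \eqref{2.2}, they are zeros of $A_n$.

Pass to a subsequence with $\sigma_n\to\rho$. In the lobes, $P_n\to0$ by \eqref{2.1}, and so $A_n\to0$ there. Now apply Lemma \ref{L4.2} and Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.5}(a)]
Here $G=\frac1d\log^+|Q|$. So all boundary points are level points, $p=1$, and $\omega_i=d_i/d$.

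Suppose that $u<0$ in one lobe for a convergent sequence of the stated degrees. By Proposition \ref{P3.2}, $u$ is harmonic near the boundary of that lobe. It thus equals $\frac1d\log|Q|$ there, and so $u<0$ in every adjacent lobe. By connectedness, $u<0$ in all lobes.

Proposition \ref{P4.3} now gives $nd_i/d-N_n(D_i)\to0$ for all $i$, along a subsequence. Hence all the $nd_i/d$ are eventually integers, a contradiction.
\end{proof}

\section{The Arithmetic Obstruction}\label{s5}

Let $\fre$ be a union of $p$ disjoint analytic Jordan regions, as in Theorem \ref{T1.4}. Let $H^\infty_\theta$ consist of the bounded multivalued holomorphic functions on $\Omega$ that have single-valued modulus and whose argument increases by $2\pi\theta_j$, modulo $2\pi$, counterclockwise around $\gamma_j$. We write $\|\cdot\|$ for the supremum norm on $\Omega$.

\begin{known}[Widom {\cite[Section 5]{W}}]\label{TC}
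Among the functions $F\in H^\infty_\theta$ with $F(\infty)=1$, exactly one, $F_\theta$, has least norm. It has zeros $a_1,\dots,a_k\in\Omega$, with $k\le p-1$, and
\begin{equation}\label{5.1}
\log|F_\theta|=\log\|F_\theta\|-\sum_ig_\Omega(\cdot,a_i).
\end{equation}
\end{known}

It follows that $F_\theta$ continues analytically across $\partial\fre$, that $F_0=1$, and that
\begin{equation}\label{5.2}
\theta_j=-\sum_i\omega_\Omega(a_i,\gamma_j)\mod\Z.
\end{equation}
Let $\Phi$ be the multivalued function with $|\Phi|=e^G$ and $\Phi(z)\sim z/C(\fre)$. It too continues across $\partial\fre$. Put $f_n=T_n/(C(\fre)\Phi)^n$. Then $f_n\in H^\infty_{\theta^{(n)}}$, $f_n(\infty)=1$ and $\|f_n\|=\W_n$.

The next lemma is also due to Widom. We recall the proof because we need the error term.

\begin{lemma}\label{L5.1}
If $\theta^{(n)}\to\theta$ along $\Lambda$, then $\W_n\to\|F_\theta\|$ and $f_n\to F_\theta$ locally uniformly in $\Omega$. If $\theta^{(n)}=\theta$ on $\Lambda$, then $\W_n\le\|F_\theta\|+O(e^{-ns})$ for some $s>0$.
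\end{lemma}

\begin{proof}
Pick $b_j\in D_j$. Represent $\theta^{(n)}-\theta$ by real numbers $\varepsilon_{j,n}\to0$ with sum zero, and put $E_n=\prod_j(z-b_j)^{\varepsilon_{j,n}}$. The function $\Phi^nF_\theta E_n$ is single-valued. For small $s>0$, it is holomorphic outside the inner curves $\Gamma_{-s}$, apart from its pole at infinity, and it is $O(e^{-ns})$ on those curves. By Cauchy's formula, it differs on $\partial\fre$ from its polynomial part by $O(e^{-ns})$. That polynomial has leading coefficient $C(\fre)^{-n}$. Hence
\[
\W_n\le\|F_\theta E_n\|+O(e^{-ns}).
\]
Since $|E_n|\to1$ uniformly, any normal limit of the $f_n$ lies in $H^\infty_\theta$ and has norm at most $\|F_\theta\|$. By uniqueness, it is $F_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.4}(a)]
There is a sequence of degrees with $\theta^{(n)}\to0$ and
\begin{equation}\label{5.3}
n\omega_j=m_n-\delta_n,\qquad m_n\in\Z,\quad\delta_n\to0,\quad n\delta_n\to+\infty.
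\end{equation}
Indeed, by Dirichlet's theorem there are nonzero integers $q$ with $\theta^{(q)}$ arbitrarily close to $0$. Since $\omega_j$ is irrational, we can choose the sign of $q$ so that $q\omega_j$ lies slightly below an integer. Then add to $q$ a much larger positive integer $q'$ with $\theta^{(q')}$ much closer to $0$.

We claim that the zeros equidistribute at $D_j$ along any such sequence. If not, Lemma \ref{L4.1} applies along a subsequence. It gives a small $s>0$ such that the number of zeros inside $\Gamma_s$ is
\[
N_n(D_j)\le m_n-\delta_n+O(1/n)<m_n.
\]
On the other hand, $f_n\to1$ on $\Gamma_s$ by Lemma \ref{L5.1}. By the argument principle, the same number is $n\omega_j+o(1)$, and so it equals $m_n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.2}]
Clearly (ii) implies (i). The converse follows from Theorem \ref{T1.1}(a).

\emph{\textup{(ii)} implies \textup{(iii)}.} For every convergent $\Lambda$, the function $u$ is harmonic near $\partial\fre$. So all boundary points are level points, and $u<0$ in all lobes $D_1,\dots,D_r$.

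Suppose there is a crossing. Then $r>p$, and $0<\omega_i<1$ for all $i$. By Dirichlet's theorem, we can choose a convergent $\Lambda$ along which $(n+1)\omega_i\to0$ modulo $\Z$ for every $i$. The fractional part of $n\omega_i$ then tends to $1-\omega_i$. As $N_n(D_i)$ is an integer, the lower bound in Proposition \ref{P4.3} improves to
\[
n\omega_i-N_n(D_i)\ge1-\omega_i-o(1).
\]
Summing over $i$ gives $r-1\le p-1$, a contradiction.

So there are no crossings, and $\fre$ is a finite union of disjoint analytic Jordan regions. Their equilibrium measures are rational by Theorem \ref{T1.4}(a).

\emph{\textup{(iii)} implies \textup{(ii)}.} The sequence $\theta^{(n)}$ is periodic, so we may restrict attention to the degrees with $\theta^{(n)}=\theta$. Write $F=F_\theta$.

Consider the single-valued meromorphic functions $h$ near $\ol\Omega$ for which $hF$ is holomorphic. The modulus of $F$ is constant on $\partial\fre$, so the minimality of $F$ gives $|h(\infty)|\le\max_{\partial\fre}|h|$. The constant $1$ is one of these functions. By the Hahn--Banach theorem, there is a probability measure $\rho$ on $\partial\fre$ with $\int h\,d\rho=h(\infty)$ for all of them.

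The choice $h(z)=1/(z-a)$, with $a$ in a lobe, shows that Lemma \ref{L4.2} applies to $\rho$. Thus $\rho$ has a real-analytic density $m$ with finitely many zeros. The choice $h=f_n/F$, together with Lemma \ref{L5.1}, gives
\[
\int|f_n/F-1|^2\,d\rho=\int|f_n/F|^2\,d\rho-1=O(e^{-ns}).
\]
The set where $m<e^{-ns/2}$ has exponentially small length, and $f_n-F$ is uniformly bounded. Hence $\int_{\partial\fre}|f_n-F|\,|dz|=O(e^{-cn})$ for some $c>0$.

For $z$ inside the inner curve $\Gamma_{-s}$ of $D_j$, Cauchy's formula gives
\[
\frac{T_n(z)}{C(\fre)^n}=\frac1{2\pi i}\oint_{\gamma_j}\frac{\Phi^n(f_n-F)}{\zeta-z}\,d\zeta+\frac1{2\pi i}\oint_{\Gamma_{-s}}\frac{\Phi^nF}{\zeta-z}\,d\zeta.
\]
Both terms are exponentially small. So $u<0$ in every lobe, for every convergent $\Lambda$. By Theorem \ref{T1.1}(b), zeros cannot accumulate on $\partial\fre$.
\end{proof}

\section{The Outermost Zeros}\label{s6}

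We keep the setting of Section \ref{s5}. Let $\Lambda$ be convergent, with $\theta^{(n)}\to\theta$ and $\sigma_n\to\rho$, and let $A$ be the Cauchy transform of $\rho$.

Fix a lobe $D=D_j$, its boundary $\gamma$, and a collar of depth $T$. Let $\tau$ be the least value of $G$ at the zeros of $F_\theta$ in the collar. Put $\tau=T$ if there are none.

\begin{proposition}\label{P6.1}
\textup{(a)} $A=0$ in $D$. Since $j$ is arbitrary, Lemma \ref{L4.2} applies to $\rho$.

\textup{(b)} If the continuation of $A$ from $\Omega$ has no zeros on $\gamma$, then $u\le-\tau$ inside $\Gamma_{-\tau}$.
\end{proposition}

\begin{proof}
Fix $0<s<\tau$. Let $Z_n$ be the set of zeros of $T_n$ strictly between $\gamma$ and $\Gamma_s$, counted with multiplicity. By Lemma \ref{L5.1}, for large $n$ we have $|P_n|\ge ce^{ns}$ on $\Gamma_s$, and the points of $Z_n$ tend uniformly to $\gamma$.

Let $\Omega'$ be the exterior of $\gamma$ in the sphere. Define a holomorphic function $O_n$ on $\Omega'$ by $O_n(\infty)>0$ and
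\[
h_n(z):=-\log|O_n(z)|=-\int_\gamma\log|P_n(\zeta)|\,\omega_{\Omega'}(z,d\zeta)+\sum_{a\in Z_n}g_{\Omega'}(z,a).
\]
Then $h_n\ge0$. Put $\varepsilon_n=h_n(\infty)$, so that
\begin{equation}\label{6.1}
\varepsilon_n\asymp\int_\gamma h_n\,|dz|+\sum_{a\in Z_n}\dist(a,\gamma).
\end{equation}

We first show that $\varepsilon_n\to0$. Since $G=L_{\mu_\fre}-\log C(\fre)$,
\[
\log\W_n=-\int\log|P_n|\,d\mu_\fre+\sum_{T_n(a)=0}G(a),
\]
and all terms on the right are nonnegative. By Lemma \ref{L5.1} and \eqref{5.1}, the left side tends to $\sum_iG(a_i)$. The zeros of $T_n$ that converge to the $a_i$ already account for this amount. So all the remaining terms tend to $0$, and $\varepsilon_n\to0$ by \eqref{6.1}.

Next put $R_n=P_n/O_n$. The Poisson--Jensen formula in $\Omega'$ gives
\[
\log|R_n|=n\,g_{\Omega'}(\cdot,\infty)-\sum g_{\Omega'}(\cdot,a),
\]
where the sum runs over the zeros of $T_n$ outside $\Gamma_s$. So $R_n$ is unimodular on $\gamma$ and has no zeros between $\gamma$ and $\Gamma_s$. It therefore continues by $R_n=1/R_n^*$ down to $\Gamma_{-s}$. Since $|R_n|\ge|P_n|$ on $\Gamma_s$,
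\begin{equation}\label{6.2}
|R_n|\le Ce^{-ns}\quad\text{on }\Gamma_{-s}.
\end{equation}
For $z$ inside $\Gamma_{-s}$,
\[
P_n(z)=\frac1{2\pi i}\oint_\gamma\frac{R_n(O_n-1)}{\zeta-z}\,d\zeta+\frac1{2\pi i}\oint_{\Gamma_{-s}}\frac{R_n}{\zeta-z}\,d\zeta.
\]
The function $1-O_n$ has nonnegative real part and modulus at most $2$, and its value at infinity lies in $[0,\varepsilon_n]$. For $0<\kappa<1$, apply the mean value property to $\Re(1-O_n)^\kappa$. This gives $\int_\gamma|1-O_n|\,|dz|\le C_\kappa\varepsilon_n^\kappa$. Thus, locally uniformly inside $\Gamma_{-s}$,
\begin{equation}\label{6.3}
|P_n|\le C(\varepsilon_n^\kappa+e^{-ns}).
\end{equation}
Hence $A_n=P_nB_n\to0$ there, which proves (a).

For (b), we show that $\varepsilon_n=O(e^{-ns})$. On $\Gamma_s$, we have $R_nB_n=A_n/O_n$. The residue theorem, \eqref{2.2} and \eqref{6.2} give
\[
\int_\gamma R_n\ol{P_n}\,d\sigma_n=\frac1{2\pi i}\oint_{\Gamma_s}\frac{A_n}{O_n}\,dz+O(e^{-ns}).
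\]
The real part of the left side is at most $\sigma_n(\gamma)=\frac1{2\pi i}\oint_{\Gamma_s}A_n\,dz$. So
\begin{equation}\label{6.4}
\Re\frac1{2\pi i}\oint_{\Gamma_s}\Bigl(\frac1{O_n}-1\Bigr)A_n\,dz\le Ce^{-ns}.
\end{equation}
Outside $\Gamma_{s/2}$, for large $n$, the function $-\log O_n$ is holomorphic, has nonnegative real part, and equals $\varepsilon_n$ at infinity. Hence it is $O(\varepsilon_n)$ on $\Gamma_s$. Also $A_n\to A$ uniformly on $\Gamma_s$. Up to an error $o(\varepsilon_n)$, the left side of \eqref{6.4} is therefore
\[
I_n=\Re\frac1{2\pi i}\oint_{\Gamma_s}(-\log O_n)A\,dz.
\]

Let $\psi$ be $L_\rho$ minus its constant value on $\gamma$, so that $A=2\partial_z\psi$. Integrate by parts on $\Gamma_s$, and then apply Green's identity between $\gamma$ and $\Gamma_s$. We obtain
\[
I_n=\frac1{2\pi}\oint_{\Gamma_s}(h_n\partial_\nu\psi-\psi\,\partial_\nu h_n)\,|dz|=\int_\gamma h_n\,d\rho+\sum_{a\in Z_n}\psi(a).
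\]
The logarithmic singularities that $h_n$ may have on $\gamma$ contribute no extra terms, because $\psi=0$ there.

By hypothesis, $\partial_\nu\psi>0$ on $\gamma$. Since $Z_n$ tends to $\gamma$, \eqref{6.1} gives $I_n\ge c\varepsilon_n$ with $c>0$. Now \eqref{6.4} yields $\varepsilon_n=O(e^{-ns})$. By \eqref{6.3}, $u\le-\kappa s$ inside $\Gamma_{-s}$. Let $\kappa\uparrow1$ and $s\uparrow\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.4}(b) and (c)]
Any sequence of degrees has a subsequence of the kind considered above. By \eqref{4.2}, $A$ vanishes on at most $p-1$ of the $p$ boundary curves. So Proposition \ref{P6.1}(b) gives $u<0$ in some $D_j$. By Lemma \ref{L4.1}, $\mu$ vanishes near $\gamma_j$. This proves (b).

Suppose now that $A$ has no zeros on $\partial\fre$. If $\mu=\nu_s$ on $\ol{D_j}$, then $u=-s$ inside $\Gamma_{-s}$, and Proposition \ref{P6.1}(b) forces $s\ge\tau$. For $\tau=T$, only the first alternative of Theorem \ref{T1.3} is left. For $\tau<T$, Hurwitz's theorem gives zeros of $T_n$ converging to a point of $\Gamma_\tau$. Theorem \ref{T1.3} then gives $\mu=\nu_s$ on $\ol{D_j}$ with $s\le\tau$, and so $s=\tau$. These are the conclusions of (c).

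It remains to show that $A$ can have a boundary zero only for $\theta$ in a compact null set. Up to additive constants, the potentials of the measures in Lemma \ref{L4.2} are, on $\Omega$, exactly the functions
\[
\psi_c=G+\sum_{j<p}c_j\,\omega_\Omega(\cdot,\gamma_j)\qquad\text{with }\partial_\nu\psi_c\ge0\text{ on }\partial\fre.
\]
The admissible vectors $c$ form a convex set $\mathcal C\subset\R^{p-1}$. It is compact, because the potentials of probability measures on $\partial\fre$ are uniformly bounded at fixed interior points. Write $A_c=2\partial_z\psi_c$. Since $\partial_\nu\psi_0>0$, the function $A_c$ can have a boundary zero only when $c\in\partial\mathcal C$.

For $0\le k\le p-1$, let $X_k$ consist of the tuples $(c,x,a_1,\dots,a_k)$ such that $c\in\mathcal C$, $x\in\partial\fre$, the $a_i$ lie in the intersection of $\ol\Omega$ with a large closed disk, and
\[
A_c(x)=A_c(a_1)=\dots=A_c(a_k)=0.
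\]
This is a compact subanalytic set. Its projection to $c$ is finite-to-one and has image in $\partial\mathcal C$. So $X_k$ has dimension at most $p-2$ (see \cite{BM}). Its image under the real-analytic map given by the right side of \eqref{5.2} is thus a compact null subset of the $(p-1)$-dimensional torus $\T$. Let $E$ be the union of these images.

By \eqref{2.2}, Lemma \ref{L5.1} and Hurwitz's theorem, every zero of $F_\theta$ is a zero of $A$. So if $A$ has a boundary zero, \eqref{5.2} shows that $\theta\in E$. When $p=2$, a boundary zero leaves no zeros in $\Omega\setminus\{\infty\}$ by \eqref{4.2}, and we may take $E=\{0\}$.
\end{proof}

\begin{example}[Two regions]\label{E6.2}
Let $p=2$ and let $\omega_1$ be irrational, as happens for a generic pair of disjoint disks. For $\theta\ne0$, the function $F_\theta$ has exactly one zero $a(\theta)$. It depends continuously on $\theta$, by the normal families argument of Lemma \ref{L5.1}.

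By \eqref{5.2}, as $\theta$ runs through $\T\setminus\{0\}$, the point $a(\theta)$ travels from one boundary curve to the other. It therefore crosses every $\Gamma_s$, $0<s<T$, in any collar of either curve. Every $\theta$ is a limit point of $\{\theta^{(n)}\}$.

By Theorem \ref{T1.4}(a) and (c), each of the measures $\nu_s$, $0\le s<T$, occurs on the corresponding region as a limit of the Chebyshev zero counting measures. By Theorem \ref{T1.4}(b), the two boundary curves never carry mass in the same limit. \qed
\end{example}

\section{Where Else Can the Zeros Go?}\label{s7}

Theorem \ref{T1.2} settles when the zeros avoid the boundary. The complementary question of \cite{CSZ}, when $\mu_n\to\mu_\fre$, is answered here only for the classes in Theorems \ref{T1.4} and \ref{T1.5}. Three limitations should be noted.

(1) \emph{Nowhere analytic curves.} Proposition \ref{P3.1} needs an analytic arc in which to reflect. So it does not decide \cite[Conjecture 2.6]{CSZ}.

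(2) \emph{Sharp corners.} The angle $2\pi/3$ is where the two exponents in Proposition \ref{P3.2} become equal. The equilateral triangle discussed in \cite{CSZ} is therefore outside the scope of Theorem \ref{T1.5}(b).

(3) \emph{Deep zeros.} When the first alternative of Theorem \ref{T1.3} holds, we say nothing about how the zeros are distributed inside the inner edge of the collar. For unions of disks, it is natural to ask whether that distribution can be read off from the iterated reflections of $\infty$ and of the zeros of $F_\theta$.

\end{document}
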